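\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sm}{\smallsetminus}
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{prd}[lma]{Proposition-Definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{ntt}[lma]{Notation}
\newtheorem{dsc}[lma]{}

\begin{document}
\title[Prescribed vanishing thetanulls]{Non-hyperelliptic curves with
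prescribed vanishing thetanulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that in every genus $g\geq6$, any $g-2$ even theta constants vanish
simultaneously on some non-hyperelliptic curve; for large $g$ so do any $3g$ of
them. Hence hyperellipticity can be forced by the expected number of vanishing
theta constants only up to genus $5$, which settles a question left open by the
work of Accola and Schneider. Among indecomposable principally polarized Abelian
varieties the number needed is exponential in $g$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Recognizing hyperelliptic curves by the vanishing of theta constants is a
problem from the 19th century. A curve of genus $3$ is hyperelliptic as soon as
one even theta constant vanishes, and a curve of genus $4$ as soon as two do.
Accola \cite{A} proved that three suitably chosen ones suffice in genus $5$. In
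each case the number of conditions is $g-2$, the codimension of the
hyperelliptic locus, and one asks whether $g-2$ well chosen conditions suffice
in other genera too.

Mumford \cite{M2} characterized hyperelliptic Jacobians by the full pattern of
vanishing and non-vanishing theta constants. Poor \cite{P} showed that the
vanishing conditions alone suffice among indecomposable principally polarized
Abelian varieties. Both results use exponentially many conditions. The
question about $g-2$ conditions was taken up by Schneider \cite{S}. He showed
that suitable $g-2$ theta constants always cut out the hyperelliptic locus
locally, but that in genus $6$ any four of them vanish on some bielliptic curve.
His proof lists the orbits of quadruples of characteristics. He considered a
positive answer unlikely in higher genus, and left that case open. To our
knowledge, no lower bound beyond the trivial one, $g-2$, was known for $g\geq7$.

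In Theorem~\ref{T:main} we settle the question in all genera, and show that for
large $g$ not even $\dim\cM_g+3$ conditions suffice. All curves are smooth,
connected, projective and complex. A {\em characteristic} is an element
$m=(a,b)$ of $\Ch_g:=\BF_2^g\times\BF_2^g$; it is {\em even} if $a\cdot b=0$.
The theta constant of an even characteristic vanishes along a
{\em thetanull divisor} in the moduli space $\cM_g(2)$ of curves with level $2$
structure. For a non-empty set $M$ of even characteristics we denote by
$Z(M)\subset\cM_g(2)$ the intersection of the corresponding divisors.

\begin{thm}\label{T:main}
There is a constant $g_0$ such that the following hold for every non-empty set
$M\subset\Ch_g$ of even characteristics.
\begin{enumerate}
\item If $g\geq6$ and $\#M\leq g-2$, then $Z(M)$ contains a bielliptic curve.
\item If $g\geq g_0$ and $\#M\leq2g-4$, then $Z(M)$ contains a bielliptic curve.
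Here $2g-4$ cannot be replaced by $2g-3$.
\item If $g\geq g_0$ and $\#M\leq3g$, then $Z(M)$ contains a double cover of
any given curve of genus $2$.
\end{enumerate}
\end{thm}

For $g\geq3$ let $\nu(g)$ be the least size of a set $M$ such that $Z(M)$ is
non-empty and consists of hyperelliptic curves. It is finite by Poor's theorem,
and at least $g-2$ by a dimension count.

\begin{cor}
We have $\nu(g)=g-2$ if and only if $g\leq5$. For $g\geq g_0$ we have
$\nu(g)>3g$.
\end{cor}
\begin{proof}
The cases $g\leq5$ were recalled above. By the Castelnuovo--Severi inequality,
a hyperelliptic double cover of a curve of genus $\gamma\geq1$ has genus at most
$2\gamma+1$. Hence, taking $g_0\geq6$, none of the curves in
Theorem~\ref{T:main} is hyperelliptic.
\end{proof}

In the moduli space of Abelian varieties the hyperelliptic locus has codimension
$(g-1)(g-2)/2$. There the failure is much stronger, and the exponential number
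of conditions in Poor's theorem is unavoidable:

\begin{thm}\label{T:ppav}
Let $M\subset\Ch_g$ be a non-empty set of fewer than
$\frac12(16/15)^{\lfloor g/3\rfloor}$ even characteristics. Then their theta
constants all vanish at the period matrix of some indecomposable principally
polarized Abelian variety which is not a hyperelliptic Jacobian.
\end{thm}

The proofs run as follows. In Section~\ref{S:special} we use Witt's theorem to
reduce the problem to finding a copy of $M$ among the effective theta
characteristics of a special curve. This reduction, and the use of bielliptic
curves, are as in \cite{S}. In Section~\ref{S:covers} we describe the theta
characteristics of a ramified double cover. The invariant ones were described by
Beauville \cite{B1}: each has a vector of signs, and is effective unless the
signs add up to zero. For each of the others, effectivity is one equation on a
Prym variety of the base curve.

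Sections~\ref{S:small}, \ref{S:split} and \ref{S:signs} are combinatorial. In
Section~\ref{S:small} we treat $g-2$ characteristics by writing down their sign
vectors. In Section~\ref{S:split} we split a set of $3g$ characteristics into a
part that can be made invariant and a smaller part that satisfies an
independence condition. In Section~\ref{S:signs} we choose sign vectors which
make the first part effective and keep the equations of the second part
independent. In Section~\ref{S:move} we solve these equations by moving the
branch points, and prove Theorem~\ref{T:main}. Theorem~\ref{T:ppav} is proved in
Section~\ref{S:ppav}.

The constant $g_0$ produced by our argument is very large, and we make no attempt
to optimize it. Nor do we claim that $3g$ is sharp: the order of growth of
$\nu(g)$ remains unknown.

\section{Reducing the problem to special curves}\label{S:special}

\begin{ntt}
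A {\em parity space} is a finite affine space $X$ over $\BF_2$ with a polynomial
function $Q:X\to\BF_2$ of degree at most $2$. A point $x$ is {\em even} if
$Q(x)=0$. Each $x\in X$ defines a quadratic form $q_x(v):=Q(x+v)+Q(x)$ on the
space of directions of $X$. The associated alternating pairing
$\langle\cdot,\cdot\rangle$ does not depend on $x$; orthogonality and
non-degeneracy always refer to it. An {\em isometry} of parity spaces is an
injective affine map that preserves $Q$. We denote an affine map and its linear
part by the same letter.
\end{ntt}

\begin{dsc}[Quadratic forms over $\BF_2$]\label{D:forms}
We use the following standard facts (see \cite{T}, Chapters 7 and 11).
\begin{itemize}
\item In suitable coordinates, a non-degenerate parity space of dimension $2k$
has $Q=\sum_{i=1}^kx_iy_i$, in which case we call it {\em split}, or
$Q=1+\sum_{i=1}^kx_iy_i$. It has $2^{k-1}(2^k+1)$ or $2^{k-1}(2^k-1)$ even
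points respectively, and its isometries permute them transitively.
\item (Witt's theorem.) An isometry between two subspaces of a vector space with
a non-degenerate quadratic form extends to an isometry of the whole space.
\item A non-degenerate quadratic form of dimension at least $d+2$ contains every
non-degenerate form of dimension $d$. Any quadratic form of dimension at least
$2d+1$ vanishes on some subspace of dimension $d$.
\end{itemize}
\end{dsc}

The set $\Th(C)$ of theta characteristics of a curve of genus $g$, with
$Q=h^0\bmod2$, is a split parity space whose space of directions is $JC[2]$
(see \cite{M1}). The space $\Ch_g$, with $Q(a,b)=a\cdot b$, is split as well.
Level $2$ structures on $C$ correspond to isometries
$\lambda:\Ch_g\to\Th(C)$. By Riemann's vanishing theorem, the theta constant of
$m$ vanishes at $(C,\lambda)$ if and only if $\lambda(m)$ is effective.

\begin{lma}\label{L:witt}
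Let $X\subset\Ch_g$ be an affine subspace containing an even point. Then every
isometry $\varphi:X\to\Th(C)$ extends to a level $2$ structure.
\end{lma}
\begin{proof}
Take an even $m_0\in X$ and $\varphi(m_0)$ as origins. The forms $q_{m_0}$ and
$q_{\varphi(m_0)}$ are isometric, so Witt's theorem applies.
\end{proof}

\begin{dfn}[Sign vectors]
For even $n$ set
\[
\Omega_n:=\Big\{\eps\in\{\pm1\}^n:\ \sum_i\eps_i\equiv0\bmod4\Big\}\Big/\pm1.
\]
The {\em height} $\hgt\eps:=\sum_i\eps_i$ is defined up to sign, and $\eps$ is
{\em balanced} if its height is $0$. The group $E$ of even weight vectors in
$\BF_2^n$, taken modulo $(1,\ldots,1)$, acts simply transitively on $\Omega_n$
by changing signs. With $Q=\frac14\hgt\bmod2$, the set $\Omega_n$ is a split
parity space of dimension $n-2$, whose pairing is the dot product. Indeed, it is
the usual model for the theta characteristics of a hyperelliptic curve with $n$
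branch points \cite{M2}.
\end{dfn}

\section{Theta characteristics of double covers}\label{S:covers}

\begin{ntt}
Let $\pi:C\to B$ be a double cover of a curve of genus $\gamma\geq1$, with
involution $\sigma$. Assume that it has $n=2g+2-4\gamma>0$ branch points $p_i$,
and let $r_i$ be the ramification points. We write line bundles additively, so
that the cover is given by a class $\delta$ with $2\delta=\sum p_i$, and
$K_C=\pi^*(K_B+\delta)$. For a set of indices $T$ we put $p_T=\sum_{i\in T}p_i$
and $r_T=\sum_{i\in T}r_i$. Recall that $\pi^*$ is injective, and put
$H_C:=\pi^*JB[2]$. Since $\pi^*$ and $\Nm$ are adjoint under the Weil pairings,
$H_C^\perp$ is the kernel of the surjection $\Nm:JC[2]\to JB[2]$.

For $\theta\in\Th(C)$ set $\eta(\theta):=\Nm\,\theta-K_B-\delta\in JB[2]$. The
fibers of $\eta$ are the cosets of $H_C^\perp$, and
\[
\sigma^*\theta=\pi^*\Nm\,\theta-\theta=\theta+\pi^*\eta(\theta).
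\]
So the fiber over $0$ is the set $\Th(C)^\sigma$ of invariant theta
characteristics.
\end{ntt}

\begin{prd}[Beauville]\label{P:invariant}
Every $\theta\in\Th(C)^\sigma$ can be written as $\theta=\pi^*L+r_T$, where
$2L=K_B+\delta-p_T$. The only other such presentation is given by $(K_B-L,T^c)$,
and $h^0(\theta)=h^0(L)+h^0(K_B-L)$.

Let $s(\theta)$ be the sign vector which is $-1$ exactly on $T$. Then
$s:\Th(C)^\sigma\to\Omega_n$ is an affine surjection that preserves $Q$, and its
fibers are the cosets of $H_C$. If $s(\theta)$ is not balanced then $\theta$ is
effective.
\end{prd}
\begin{proof}
The first paragraph is \cite{B1}, Proposition 2. The equation for $L$ is
solvable exactly when $n-2\#T\equiv0\bmod4$, and then its solutions form a coset
of $JB[2]$. Finally $h^0(L)-h^0(K_B-L)=(n-2\#T)/4$ by Riemann--Roch.
\end{proof}

The next proposition is a form of the description of rank two orthogonal bundles
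by Prym varieties (cf.\ \cite{M1}), applied to $\pi_*\theta$. We prove it
directly.

\begin{prp}\label{P:noninvariant}
Let $\theta\in\Th(C)$ have $\eta:=\eta(\theta)\neq0$. Let $f:B_\eta\to B$ be
the corresponding \'etale double cover, with involution $\iota$. Then $\theta$
determines, up to the action of $\iota$, a pair $(L,D)$, where $L$ is a line
bundle of degree $g(B_\eta)-1$ on $B_\eta$ and the divisor $D$ consists of one
point over each $p_i$. It has the following properties:
\begin{enumerate}
\item $h^0(C,\theta)=h^0(B_\eta,L)$;
\item $4L=2K_{B_\eta}+\iota D-D$;
\item if $v\in H_C^\perp$ and $s(v)\in E$ is represented by the set $T$, then
the divisor of $\theta+v$ is obtained from $D$ by applying $\iota$ to the points
over the $p_i$, $i\in T$.
\end{enumerate}
\end{prp}
\begin{proof}
Let $C'=C\times_BB_\eta$, with projections $f':C'\to C$ and
$\pi':C'\to B_\eta$. The kernel of $f'^*$ is generated by $\pi^*\eta\neq0$. So
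$C'$ is connected, and the theta characteristic $\theta':=f'^*\theta$ is
invariant under the involution of $\pi'$. By
Proposition-Definition~\ref{P:invariant} we have $\theta'=\pi'^*L+r_D$ for some
set $D$ of branch points of $\pi'$, where $2L=K_{B_\eta}+f^*\delta-D$.

Since $\theta'$ is a pullback from $C$, the pair $(\iota^*L,\iota D)$ also
presents $\theta'$. Suppose that it equals $(L,D)$. Then $L=f^*L_0$ and
$D=f^*p_T$ for some $L_0$ and $T$. So $\theta$ differs from $\pi^*L_0+r_T$ by
$0$ or $\pi^*\eta$, and is invariant, a contradiction. Hence
\[
\iota^*L=K_{B_\eta}-L,\qquad\iota D=D^c.
\]
This gives the degree of $L$ and the shape of $D$. It also gives (2), because
$2f^*\delta=D+\iota D$. For (1) we compute
\[
2h^0(L)=h^0(L)+h^0(K_{B_\eta}-L)=h^0(\theta')
=h^0(\theta)+h^0(\sigma^*\theta)=2h^0(\theta).
\]
For (3), write $v=\pi^*L_1+r_T$, pull back to $C'$, and recall that twice a
ramification point of $\pi'$ is a pullback from $B_\eta$.
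\end{proof}

\begin{cor}\label{C:bielliptic}
If $\gamma=1$ then every effective even theta characteristic of $C$ is
invariant.
\end{cor}
\begin{proof}
In this case $\deg L=0$, so a non-invariant $\theta$ has $h^0(\theta)\leq1$.
\end{proof}

\begin{prd}\label{P:frame}
A {\em $\gamma$-frame} is a pair $(m_0,H)$, where $m_0\in\Ch_g$ is even and
$H\subset\BF_2^{2g}$ is a subspace of dimension $2\gamma$ on which $q_{m_0}$
vanishes. Given a $\gamma$-frame we put
\[
X_0:=m_0+H^\perp,\qquad Y:=X_0/H.
\]
Then $Y$ is a split parity space of dimension $n-2$. For every isometry
$\psi:Y\to\Omega_n$ and every cover $C\to B$ as above, there is a level $2$
structure $\lambda$ on $C$ such that $\lambda(X_0)=\Th(C)^\sigma$ and
$s\circ\lambda$ induces $\psi$.
\end{prd}
\begin{proof}
The function $Q$ is constant on the cosets of $H$ in $X_0$. The form $q_{m_0}$
is the orthogonal sum of $2\gamma$ hyperbolic planes and the induced form on
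$H^\perp/H$, so $Y$ is split. Choose affine splittings
$X_0\cong Y\times\BF_2^{2\gamma}$ and
$\Th(C)^\sigma\cong\Omega_n\times\BF_2^{2\gamma}$, and apply Lemma~\ref{L:witt}
to $\psi\times\mathrm{id}$.
\end{proof}

\section{Sets of $g-2$ characteristics on bielliptic curves}\label{S:small}

In this section $g\geq6$, $n=2g-2$, and $M$ is a non-empty set of at most $g-2$
even characteristics, with affine span $X$. We regard $\Omega_n\times\BF_2^2$ as
a parity space through its first factor.

\begin{prp}\label{P:small}
There is an isometry $X\to\Omega_n\times\BF_2^2$ under which at most one element
of $M$ gets a balanced sign vector.
\end{prp}
\begin{proof}
Let $R$ be the space of translations of $X$ that preserve $Q$. Put
$\rho=\dim R$, $d=\dim X/R$ and $\ell=n-2\max(\rho-2,0)$. Since $d+\rho\leq g-3$,
\begin{equation}\label{E:room}
\ell\geq2d+4+2\min(\rho,2).
\end{equation}
We first construct sign vectors of length $\ell$ for the points of $X/R$.

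If $d=2k$ then $Y:=X/R$ is non-degenerate. If $d=2k-1$ then in suitable
coordinates $Q=\sum_{i<k}x_iy_i+x_k$ on $X/R$. In this case $X/R$ is a
hyperplane in a non-degenerate parity space $Y$ of dimension $2k$, which we may
take to be split or not, as we please.

In both cases either $(Y,Q)$ or $(Y,Q+1)$ is isometric to $\Omega_{2k+2}$.
Represent the points of $\Omega_{2k+2}$ by vectors with a fixed last coordinate,
$+1$ or $-1$, and drop this coordinate. We get an injective affine map
$e:Y\to\{\pm1\}^{2k+1}$ with
\[
c+\sum_ie_i(y)\equiv4Q(y)\bmod8.
\]
Here $c$ can be any integer $\equiv\pm1\bmod8$ if $Y$ is split, and any integer
$\equiv\pm3\bmod8$ otherwise. Take the largest available $c$ not exceeding
$c_{\max}:=\ell-2k-1$, and append to $e$ a constant string of $c_{\max}$ signs
with sum $c$. This gives an affine map $Y\to\{\pm1\}^\ell$ whose height is
$4Q$ modulo $8$. Note that
\begin{itemize}
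\item if $d$ is odd, then $c=c_{\max}\geq2k+1$;
\item if $d$ is even, then $c_{\max}\geq2k+3$ and $c\geq c_{\max}-4$, where
equality in the last bound requires $c_{\max}\equiv1\bmod4$.
\end{itemize}

Let $\beta$ be the number of points of $Y$ with balanced image. We claim that
either $\beta=0$ or
\begin{equation}\label{E:count}
\beta\cdot\#M<2^k(2^k-1).
\end{equation}
If $c>2k+1$ then $\beta=0$, so assume $c\leq2k+1$. Then $\ell\leq2d+6$. By
\eqref{E:room} we get $\rho\leq1$, so $\ell=n\geq10$ and
$\#M\leq\ell/2-1\leq2k+2$. In particular $k\geq1$. If $k=1$ then $\ell=10$,
$c_{\max}=7$ and $c\geq5$, against our assumption; so $k\geq2$. Two cases remain.
\begin{itemize}
\item $c=2k+1$. A balanced point has all $e_i=-1$, so $\beta\leq1$, and
\eqref{E:count} follows from $2k+2<2^k(2^k-1)$.
\item $c=2k-1$. Then $c_{\max}=2k+3\equiv1\bmod4$, so $k\geq3$, $\ell=4k+4$ and
$\#M\leq2k+1$. A balanced point has exactly one $e_i=+1$, so $\beta\leq2k+1$,
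and \eqref{E:count} follows from $(2k+1)^2<2^k(2^k-1)$.
\end{itemize}
This proves the claim. Now precompose with a uniformly random isometry of $Y$.
By \ref{D:forms} and the claim, the expected number of elements of $M$ with
balanced image is less than $2$. We fix an isometry for which this number is at
most $1$.

It remains to separate the points in each coset of $R$. Choose affine functions
$\chi_1,\ldots,\chi_\rho$ on $X$ whose linear parts restrict to a basis of
$R^*$. For each $j\geq3$ append the two signs $(-1)^{\chi_j},-(-1)^{\chi_j}$;
this does not change heights. Use $\chi_1,\chi_2$ (or $0$, if they are not
defined) as the coordinates in $\BF_2^2$. The resulting affine map
$X\to\Omega_n\times\BF_2^2$ preserves $Q$, so a vector $u$ in the kernel of its
linear part lies in $R$. Translation by $u$ then fixes the first $\ell$ signs,
and hence all the signs. So it fixes every $\chi_j$, and $u=0$.
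\end{proof}

\begin{cor}\label{C:small}
The locus $Z(M)$ contains a bielliptic curve.
\end{cor}
\begin{proof}
Take an isometry as in Proposition~\ref{P:small}. If some $m\in M$ gets a
balanced vector, let $T$ be its set of negative coordinates. Otherwise let $T$
be any set of $n/2$ indices. On an elliptic curve choose distinct points $p_i$
such that $p_T$ and $p_{T^c}$ are linearly equivalent, and let $C$ be the double
cover given by $\delta=p_T$. Then $r_T$ is an effective invariant theta
characteristic, whose sign vector is negative exactly on $T$.

Choose an affine splitting $\Th(C)^\sigma\cong\Omega_n\times\BF_2^2$. If $m$
exists, translate the second factor so that $m$ goes to $r_T$. All the other
elements of $M$ go to effective theta characteristics by
Proposition-Definition~\ref{P:invariant}, and we conclude by
Lemma~\ref{L:witt}.
\end{proof}

\section{Splitting a set of $3g$ characteristics}\label{S:split}

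A set of $3g$ characteristics may span $\Ch_g$, and then no level structure
makes all of them invariant. In this section we control those that are left
over. Given a $2$-frame $(m_0,H)$, we denote the cosets of $H^\perp$ in $\Ch_g$
by $X_0,X_1,\ldots,X_{15}$, where $X_0=m_0+H^\perp$ as before.

\begin{prp}\label{P:split}
Let $g$ be sufficiently large, and let $M$ be a non-empty set of at most $3g$
even characteristics. Then there is a $2$-frame for which the sets
$M_j:=M\cap X_j$ satisfy:
\begin{enumerate}
\item $\sum_{j\geq1}\#M_j\leq0.97g$;
\item for $j\geq1$, the elements of $M_j$ are affinely independent modulo $H$.
\end{enumerate}
\end{prp}

We need two lemmas. Denote by $\rk S$ the maximal number of affinely independent
elements of $S$.

\begin{lma}\label{L:matroid}
There is a partition $M=M'\sqcup M''$ such that $\rk M'\leq\#M/2$ and $M''$ is
affinely independent.
\end{lma}
\begin{proof}
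Let $F\subset M$ maximize $\#F-2\rk F$. Then $\rk F\leq\#F/2$, and every
$S\subset M\sm F$ satisfies $\#S\leq2(\rk(F\cup S)-\rk F)$. By Edmonds' theorem
\cite{E}, a matroid in which every subset has size at most twice its rank is a
union of two independent sets. Applying this to the contraction by $F$, we write
$M\sm F$ as a disjoint union of two affinely independent sets. Let $M''$ be the
larger one.
\end{proof}

\begin{lma}\label{L:five}
Let $V$ be a vector space of dimension $65$ over $\BF_2$, and let
$(\alpha_m,\mu_m)$ be a finite family of pairs of linear forms on $V$. For
$h\in V$ put $S_h:=\{m:\mu_m(h)=1\}$. Then there is a subspace $V_1\subset V$
of dimension $5$ with one of the following properties:
\begin{enumerate}
\item for all $h\in V_1$ and $m\in S_h$, the form $\alpha_m$ vanishes on $V_1$;
\item for all linearly independent $h,h'\in V_1$, the function
$m\mapsto\alpha_m(h')$ takes both values on $S_h$.
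\end{enumerate}
\end{lma}
\begin{proof}
Take a maximal set of indices $m_1,\ldots,m_t$ such that the $\alpha_{m_i}$ are
linearly independent and the $\mu_{m_i}$ are linearly independent. If $t\leq30$,
choose $V_1$ in the common kernel of these $2t$ forms. By maximality, for every
$m$ one of $\alpha_m,\mu_m$ vanishes on $V_1$. This is (1).

If $t\geq31$, let $V_1$ be the image of a uniformly random linear map
$\BF_2^5\to V$. The images $h,h'$ of two linearly independent vectors are
independent and uniform in $V$. Hence the $t$ pairs
$(\mu_{m_i}(h),\alpha_{m_i}(h'))$ are independent and uniform in $\BF_2^2$, and
they miss one of the values $(1,0),(1,1)$ with probability at most $2(3/4)^t$.
So the probability that the map is not injective or that (2) fails is at most
\[
31\cdot2^{-65}+31\cdot30\cdot2\cdot(3/4)^{31}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:split}]
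Start with the partition of Lemma~\ref{L:matroid}, for which
$\rk M'\leq3g/2<2g-130$. Move elements from $M''$ to $M'$, one at a time, until
either $\rk M'=2g-130$ or $M''$ is empty. Then $M''$ is still affinely
independent, and $\#M''\leq g+130$.

Pick $m_0\in M'$. The orthogonal complement of $M'-m_0$ has dimension at least
$131$, so it contains a subspace $V$ of dimension $65$ on which $q_{m_0}$
vanishes. For $m\in M''$ let $\alpha_m$ be the restriction of
$\langle m-m_0,\cdot\rangle$ to $V$. Every $4$-dimensional $H\subset V$ gives a
$2$-frame with $M'\subset X_0$. Two elements of $M''$ lie in the same $X_j$ if
and only if their forms $\alpha_m$ agree on $H$, and $m\in X_0$ if and only if
$\alpha_m|_H=0$.

The vectors $h\in V$ that are sums of an even number of elements of $M''$ form a
subspace. As $M''$ is affinely independent, the coefficients in
$h=\sum_{m\in M''}\mu_m(h)m$ are well defined linear forms on this subspace.
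Extend them arbitrarily to $V$, and let $V_1$ be as in Lemma~\ref{L:five}.

We claim that every hyperplane $H\subset V_1$ satisfies (2). Otherwise some
non-empty subset $S\subset M_j$ of even size, with $j\geq1$, has its sum $h$ in
$H$. Since $M_j\subset M''$, we have $h\neq0$ and $S=S_h$. So the forms
$\alpha_m|_H$, $m\in S_h$, are equal and non-zero. This contradicts either of the
two properties in Lemma~\ref{L:five}.

Finally, each $\alpha_m$ vanishes on at least one of the $31$ hyperplanes of
$V_1$. Hence for one of these hyperplanes
\[
\sum_{j\geq1}\#M_j\leq\tfrac{30}{31}(g+130),
\]
which is at most $0.97g$ for large $g$.
\end{proof}

\section{Choosing the sign vectors}\label{S:signs}

\begin{prp}\label{P:signs}
Let $n$ be even and sufficiently large. Let $Y$ be a split parity space of
dimension $n-2$, with space of directions $W$. Let $N\subset Y$ be a set of at
most $2n$ points, and let $U_1,\ldots,U_{15}\subset W$ be subspaces with
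$\sum\dim U_j\leq0.49n$. Then there are an isometry $\psi:Y\to\Omega_n$ and $30$
pairwise disjoint sets $I_j,I_j'\subset\{1,\ldots,n\}$, of size at least $2$
each, such that:
\begin{enumerate}
\item no point of $\psi(N)$ is balanced;
\item for every non-zero $u\in U_j$, the vector $\psi(u)\in E$ has at least two
zeros and at least two ones on $I_j$, and likewise on $I_j'$.
\end{enumerate}
\end{prp}
\begin{proof}
We cut the coordinates into blocks of very different sizes. We then arrange that
each point of $N$ has constant signs on at least one block, and nearly balanced
signs on every block where they are not constant.

{\em The blocks.} Partition all the indices but one into sets
$\Lambda_0,\ldots,\Lambda_{800}$ of odd size, with
\[
\#\Lambda_i=3^{-i}n/400+O(1)\quad\text{for }i\geq1.
\]
Then $\#\Lambda_0>0.99n$, and there is a constant $\kappa>0$ such that
\begin{equation}\label{E:blocks}
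\#\Lambda_i-\sum_{i'>i}\#\Lambda_{i'}\geq\kappa n\quad\text{for all }i\geq0.
\end{equation}
Let $E_i\subset E$ be the space of even weight vectors supported on $\Lambda_i$.
These spaces are mutually orthogonal, and they are non-degenerate because the
blocks have odd size. The orthogonal complement $G$ of their sum has dimension
$800$. Since $2\sum\dim U_j\leq0.98n$, we can choose the disjoint sets $I_j,I_j'$
inside $\Lambda_0$, with $\#I_j=\#I_j'=\dim U_j+\lceil\sqrt n\rceil$.

{\em The isometry.} Fix an even $y_0\in Y$, and an even $\eps_0\in\Omega_n$ with
at most three negative coordinates. We take these points as origins, and
give $W$ and $E$ the isometric forms $q_{y_0}$ and $q_{\eps_0}$. Partition $N$
into sets $N_1,\ldots,N_{800}$ of size at most $n/400+1$.

We successively choose in $W$ isometric copies of $G,E_1,\ldots,E_{800}$. Each
copy is required to be orthogonal to the previous ones and to all the $U_j$, and
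the copy of $E_i$ is also required to be orthogonal to $N_i-y_0$. At each step
these requirements define a subspace of codimension at most
\[
0.49n+n/400+n/800+O(1)<0.495n.
\]
Such a subspace contains a non-degenerate subspace of dimension at least
$n-2-0.99n$, so by \ref{D:forms} the choice is possible. By Witt's theorem there
is an isometry $W\to E$ taking the copies to the originals. It takes each $U_j$
into $E_0$. Compose it with the isometry of $E$ that is the identity on $G$ and
acts on $E_0,\ldots,E_{800}$ by independent, uniformly random isometries. This
defines a random isometry $\psi:Y\to\Omega_n$.

The isometries of $E_i$ have two orbits of non-zero vectors, and each contains
at least a quarter of $E_i$. So any event concerning the random image of one
non-zero vector of $E_i$ has at most $4$ times its probability for a uniform
vector of $E_i$. We use this to show that (1) and (2) both hold with probability
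tending to $1$.

{\em Property (1).} Let $y\in N$, let $x=\psi(y-y_0)$, and let $x_i$ be the
orthogonal projection of $x$ to $E_i$. On $\Lambda_i$, a representative of $x$
agrees with $x_i$ or with its complement. Hence
\[
\hgt\psi(y)=\sum_{i=0}^{800}\pm(\#\Lambda_i-2\wt x_i)+O(1).
\]
The set $J=\{i:x_i=0\}$ does not depend on the random choices. It is not empty,
since it contains the $i$ for which $y\in N_i$. For $i\notin J$, Hoeffding's
inequality gives $|\#\Lambda_i-2\wt x_i|\leq n^{2/3}$, except with probability
$O(\exp(-n^{1/3}/2))$. So with probability tending to $1$ these bounds hold for
all $y$ and $i$ together. In this case \eqref{E:blocks}, applied to the least
element of $J$, gives $|\hgt\psi(y)|\geq\kappa n-O(n^{2/3})>0$.

{\em Property (2).} The restriction of a uniform vector of $E_0$ to the proper
subset $I_j$ of $\Lambda_0$ is uniform. It has at most one zero or at most one
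$1$ with probability at most $2(n+1)2^{-\#I_j}$. Summing over the non-zero
$u\in U_j$ and over the $30$ sets, we see that (2) fails with probability at most
$240(n+1)2^{-\sqrt n}$.
\end{proof}

\section{Moving the branch points, and proof of the main theorem}\label{S:move}

\begin{ntt}\label{N:prym}
Fix a curve $B$ of genus $2$, and let $\eta$ run over the $15$ non-zero points
of $JB[2]$. The curve $B_\eta$ has genus $3$, and its Prym variety
$P_\eta:=(\iota-1)JB_\eta$ is an elliptic curve. Choose $x_\eta\in B_\eta$, and
let $a_\eta:B_\eta\to P_\eta$ be the map $x\mapsto(\iota-1)(x-x_\eta)$.

Pull back multiplication by $4$ along each $a_\eta$, and let $\hat B$ be a
connected component of the fiber product over $B$ of the resulting curves. Then
$\hat B$ is a finite \'etale cover of $B$, and it carries maps
\[
f_\eta:\hat B\to B_\eta,\qquad u_\eta:\hat B\to P_\eta,\qquad
4u_\eta=a_\eta\circ f_\eta.
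\]
The $15$ differentials $du_\eta$ are linearly independent. Indeed, each is the
pullback of a non-zero anti-invariant form on $B_\eta$, so on the universal cover
they transform by distinct characters of $\pi_1(B)$.
\end{ntt}

\begin{prp}\label{P:solve}
For each $\eta$ let $M_\eta$ be a finite set, and let
$(\eps_{m,i})_{m\in M_\eta,\,1\leq i\leq n}$ be a matrix of signs. Assume that
there are $30$ pairwise disjoint sets of columns $I_\eta,I_\eta'$ such that the
rows indexed by $M_\eta$ are linearly independent over $\BQ$ on $I_\eta$, and on
$I_\eta'$, even after any one column is deleted. Define
\[
\Phi:\hat B^n\to A:=\prod_\eta P_\eta^{M_\eta},\qquad
\Phi(z)_m=\sum_{i=1}^n\eps_{m,i}u_\eta(z_i)\quad\text{for }m\in M_\eta.
\]
Then every $a\in A$ is equal to $\Phi(z)$ for some $z$ whose coordinates have
distinct images in $B$.
\end{prp}
\begin{proof}
For a set of indices $J$ let $\Phi_J:\hat B^J\to A$ be the corresponding partial
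sum. Suppose that $J$ contains disjoint sets $J_\eta$ such that each matrix
$(\eps_{m,i})_{m\in M_\eta,i\in J_\eta}$ is square and invertible. We claim that
$d\Phi_J$ is then surjective at a general point.

In local coordinates, the minor of $d\Phi_J$ on the columns $\bigcup J_\eta$ is
a multilinear function of the vectors $w_i=(u_\eta'(z_i))_\eta\in\BC^{15}$. If
for all $\eta$ and all $i\in J_\eta$ we substitute the $\eta$-th standard basis
vector for $w_i$, the matrix becomes block diagonal with invertible blocks. So
this multilinear function is not zero. By Notation~\ref{N:prym} the values of
$w_i$ span $\BC^{15}$ as $z_i$ varies, and the claim follows.

Now partition the indices as $I\sqcup I'$, where $I$ contains all the $I_\eta$
and $I'$ contains all the $I_\eta'$. Let $O\subset\hat B^I$ be the set of points
whose coordinates have distinct images in $B$, and at which $d\Phi_{I\sm\{i\}}$
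is surjective for every $i\in I$. Define $O'\subset\hat B^{I'}$ in the same way.
By the claim these are dense open sets, and each of $\Phi_I(O)$ and
$a-\Phi_{I'}(O')$ contains a dense open subset of $A$. Hence
$\Phi_I(z)+\Phi_{I'}(z')=a$ for some $z\in O$ and $z'\in O'$.

Near $z$ the fiber of $\Phi_I$ is smooth. Each coordinate $z_i$ is a submersion
on this fiber, because $d\Phi_{I\sm\{i\}}$ is surjective. So after a small
general move of $z$ along the fiber, no coordinate of $z$ has the same image in
$B$ as a coordinate of $z'$.
\end{proof}

\begin{prp}\label{P:genus2}
If $g$ is sufficiently large and $\#M\leq3g$, then $Z(M)$ contains a double cover
of $B$.
\end{prp}
\begin{proof}
Here $n=2g-6$. Take a $2$-frame as in Proposition~\ref{P:split}. Let $N$ be the
image of $M_0$ in $Y=X_0/H$. For $j\geq1$ let $U_j\subset H^\perp/H$ be spanned
by the differences of elements of $M_j$. For large $g$ we have $3g\leq2n$ and
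$0.97g\leq0.49n$, so Proposition~\ref{P:signs} gives an isometry $\psi$ and sets
$I_j,I_j'$.

Start with any double cover $C\to B$ branched at $n$ points $p_i$, and give it a
level structure $\lambda$ as in Proposition-Definition~\ref{P:frame}. The sets
$\lambda(X_j)$, $j\geq1$, are the non-zero fibers of $\eta$, so we may index the
$M_j,U_j,I_j,I_j'$ by $\eta$. Lift each $p_i$ to a point $z_i\in\hat B$. For
$m\in M_\eta$ let $(L_m,D_m)$ be a pair attached to $\lambda(m)$ by
Proposition~\ref{P:noninvariant}. Put $\eps_{m,i}=1$ if $f_\eta(z_i)\in D_m$, and
$\eps_{m,i}=-1$ otherwise.

We check that these signs satisfy the assumption of Proposition~\ref{P:solve}.
Assume that $M_\eta$ contains an element $m_1$. Let $J$ be $I_\eta$ or $I_\eta'$
with at most one index deleted, and fix $i_1\in J$. After multiplying columns and
rows by signs, we may assume that row $m_1$ and column $i_1$ consist of ones. For
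$m\neq m_1$ consider the vector
\[
b_m:=\big(\tfrac12(\eps_{m_1,i}-\eps_{m,i})\big)_{i\in J}\in\{0,1\}^J.
\]
By Proposition~\ref{P:noninvariant}(3), its reduction modulo $2$ is the
restriction to $J$ of a representative of $\psi(m-m_1)$. The vectors $m-m_1$ are
linearly independent in $U_\eta$ by Proposition~\ref{P:split}(2). So by
Proposition~\ref{P:signs}(2) the $b_m$ are independent modulo $2$, and hence over
$\BQ$. They all vanish at $i_1$, while row $m_1$ does not. Therefore the rows
are independent on $J$.

We now move $z$. The points of $\hat B^n$ whose coordinates have distinct images
in $B$ form a connected open set. Along any path in this set we can follow
$\delta$, the cover $C$, the level structure $\lambda$ and the pairs $(L_m,D_m)$
continuously. The map $s\circ\lambda$ and the signs $\eps_{m,i}$ do not change.
Thus $\lambda(m)$ stays effective for all $m\in M_0$, by
Proposition~\ref{P:signs}(1) and Proposition-Definition~\ref{P:invariant}.

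For $m\in M_\eta$ consider the class
\[
c_m:=L_m-\sum_i\eps_{m,i}u_\eta(z_i)\in\Pic^2(B_\eta).
\]
By Proposition~\ref{P:noninvariant}(2), $4c_m$ is constant along the path. Hence
so is $c_m$. The effective classes form an ample divisor in $\Pic^2(B_\eta)$,
which must meet the complete curve $c_m+P_\eta$. Choose $a_m\in P_\eta$ such that
$c_m+a_m$ is effective. By Proposition~\ref{P:solve} we can end the path at a
point with $\Phi(z)=(a_m)_m$. There every $L_m$ is effective, and so is every
$\lambda(m)$, by Proposition~\ref{P:noninvariant}(1).
\end{proof}

\begin{proof}[Proof of the main theorem]
Part (1) is Corollary~\ref{C:small}, and part (3) is Proposition~\ref{P:genus2}.

For part (2), let $\#M\leq2g-4$ and pick $m_0\in M$. The orthogonal complement
of $M-m_0$ has dimension at least $5$, so it contains a plane $H$ on which
$q_{m_0}$ vanishes. Then $(m_0,H)$ is a $1$-frame with $M\subset X_0$. Apply
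Proposition~\ref{P:signs} with $n=2g-2$, with all $U_j=0$, and with $N$ the image
of $M$. By Proposition-Definitions~\ref{P:frame} and \ref{P:invariant}, every
bielliptic curve of genus $g$ lies in $Z(M)$ for a suitable level structure.

To see that the bound is sharp, take an even $m_0$ and write
$(\BF_2^{2g},q_{m_0})$ as an orthogonal sum $U\oplus U'$. Here we take for $U'$
the non-degenerate form of dimension $4$ that vanishes on no plane. The space $U$
contains a hyperbolic plane, so it has a basis $u_1,\ldots,u_{2g-4}$ of zeros of
$q_{m_0}$. Let $M$ consist of the $2g-3$ even characteristics $m_0$ and
$m_0+u_i$. Suppose that $(C,\lambda)\in Z(M)$ is bielliptic. By
Corollary~\ref{C:bielliptic} we have $\lambda(M)\subset\Th(C)^\sigma$. Hence the
plane $\lambda^{-1}(H_C)$ lies in $U^\perp=U'$, and $q_{m_0}$ vanishes on it by
Proposition-Definition~\ref{P:invariant}. This is a contradiction.
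\end{proof}

\section{The problem for Abelian varieties}\label{S:ppav}

We use the classical fact that a theta constant vanishes when an automorphism
acts on it by a non-trivial scalar; see \cite{B2} for other applications of it.

\begin{ntt}
Put $k=\lfloor g/3\rfloor$; in Theorem~\ref{T:ppav} we necessarily have $k\geq3$.
For $1\leq j\leq k$ let $t_j$ be the involution of $\BZ^g$ that exchanges
$e_{3j-2}$ and $e_{3j-1}$, negates $e_{3j}$, and fixes the other basis vectors.
Let $W_j\subset\BQ^g$ be its $(-1)$-eigenspace, and let $W_0\neq0$ be the
subspace fixed by all the $t_j$. The period matrices $\tau$ that commute with all
the $t_j$ are those that preserve the orthogonal decomposition $\bigoplus W_j$.
They form the product of the Siegel spaces of the $W_j$. We take a very general
such $\tau$, and put $A_\tau=\BC^g/(\BZ^g+\tau\BZ^g)$.
\end{ntt}

\begin{lma}\label{L:indec}
The principally polarized Abelian variety $A_\tau$ is indecomposable, and is not
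a hyperelliptic Jacobian.
\end{lma}
\begin{proof}
Each $W_j$ defines an Abelian subvariety $A_j$. As $\tau$ is very general, the
$A_j$ are simple and pairwise non-isogenous, so every Abelian subvariety is a sum
of some of them. In a non-trivial decomposition of $A_\tau$, one factor would
therefore be $\sum_{j\in J}A_j$ with $\emptyset\neq J\subset\{1,\ldots,k\}$. The
lattice of this subvariety is $\Gamma+\tau\Gamma$, where $\Gamma$ has the
orthogonal basis $e_{3j-2}-e_{3j-1},\ e_{3j}$ for $j\in J$. The Pfaffian of the
polarization on this lattice is the Gram determinant of $\Gamma$, namely
$2^{\#J}$. So the restricted polarization is not principal, a contradiction.

The $t_j$ generate a subgroup $(\BZ/2)^k$ in the group of polarized
automorphisms of $A_\tau$ modulo $\pm1$. For a hyperelliptic Jacobian the latter
group embeds in $PGL_2(\BC)$ by Torelli's theorem, and $PGL_2(\BC)$ does not
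contain $(\BZ/2)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ppav}]
For $a,b\in\{0,1\}^g$ the theta constant is
\[
\vartheta[a,b](\tau)=\sum_{x\in\BZ^g+a/2}
\exp\big(\pi i\,(x\cdot\tau x+x\cdot b)\big).
\]
Suppose that for some $j$
\[
a_{3j-2}=a_{3j-1},\qquad b_{3j-2}=b_{3j-1},\qquad a_{3j}=b_{3j}=1.
\]
Then $t_j$ preserves $\BZ^g+a/2$ and $x\cdot\tau x$, and it changes $x\cdot b$
by the odd integer $-2x_{3j}$. Hence $\vartheta[a,b](\tau)=0$. For each $j$ this
applies to one sixteenth of all the characteristics, and different values of $j$
involve disjoint coordinates. More than half of all the characteristics are even.
So the proportion of even characteristics whose theta constant does not vanish at
$\tau$ is at most $2(15/16)^k$.

The group $Sp_{2g}(\BZ)$ acts transitively on the even characteristics through a
finite quotient, and $\vartheta[\xi m](\xi\tau)=0$ if and only if
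$\vartheta[m](\tau)=0$ (see \cite{I}, Chapter V). For a uniformly random $\xi$ in
this quotient, the expected number of $m\in M$ with
$\vartheta[\xi^{-1}m](\tau)\neq0$ is at most $2(15/16)^k\#M<1$. Hence for some
$\xi\in Sp_{2g}(\BZ)$ all the theta constants of $M$ vanish at $\xi\tau$. This is
a period matrix of $A_\tau$, and we conclude by Lemma~\ref{L:indec}.
\end{proof}

\end{document}
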